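# Mixed-Criticality Schedulability is NEXP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a finite set of mixed-criticality jobs can be scheduled on one preemptive processor is NP-complete for a fixed number of criticality levels. For an unrestricted number of levels, the complexity was unresolved. We prove that: (1) the problem is NEXP-complete, even with all numbers written in unary, and (2) it becomes PSPACE-complete when preemptions are confined to integer times.

## I. Introduction

In real-time scheduling, a *mixed-criticality* (MC) instance [1], [2] is a finite set of jobs sharing one preemptive processor. Each job has a release date, a deadline, a criticality, and a list of increasingly pessimistic bounds on its execution time, one per criticality level. Whenever all execution times respect the bounds of level $\ell$, every job of criticality at least $\ell$ must meet its deadline. The model describes systems whose components are certified to different standards, and it underlies a large literature [3].

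A scheduler that knows the execution times in advance can discard the jobs it does not need and run the others by earliest deadline. An actual scheduler learns an execution time only by running the job to completion. Its choice of job therefore determines both which work gets done and which information is revealed. The *MC-schedulability* problem asks whether some on-line policy meets the requirements of all levels at once.

Baruah et al. [2] proved this problem strongly NP-hard, already for two levels. They also placed it in NP for any fixed number of levels, and in PSPACE in general. Their upper bounds used a lemma restricting the instants at which a policy needs to preempt. Kahil et al. [4] found a counterexample to that lemma, and an erratum [5] restored membership in NP for a fixed number of levels. Agrawal and Baruah [6] later studied separately the effects of intractability and of missing information. For an unrestricted number of levels, we know of no earlier lower bound beyond NP-hardness.

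We show that MC-schedulability is NEXP-complete. It is thus provably outside NP, by the nondeterministic time hierarchy [7], and the PSPACE bound stated in [2] fails unless PSPACE = NEXP. In discrete time, that bound is correct and we show it to be tight.

The reduction builds on an idea of Cairo and Rizzi [8], who proved PSPACE-hardness for the dynamic controllability of conditional temporal networks. Their planner expresses a Boolean choice by selecting what to observe. Nature has to go along with the choice, because any other answer makes the rest of the network easy. Here the scheduler selects a job to run up to its bound, and nature has to let it complete for the same reason. We use this device to enforce choices, and we add a mechanism that tests arbitrary linear inequalities on the *real* amounts of time given to jobs. That mechanism takes the problem beyond PSPACE.

Section II gives the definitions and two basic facts. Section III proves the lower bounds and Section IV the upper bounds. Neither of these two sections depends on the other.

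## II. Background

The model is that of [2], with levels numbered from $0$.

### A. Mixed-criticality instances

**Definition 1 (Instance, budgets).** An *MC instance* is a finite set $\mathcal J$ of jobs. A job $j$ has:

- an integer release date and an integer deadline, $0\le r_j<d_j$;
- a *criticality* $\chi_j\in\{0,1,\dots\}$;
- explicitly listed integer *budgets* $1\le P_j(0)\le\dots\le P_j(\chi_j)$.

The *levels* are $0,\dots,L$, where $L=\max_j\chi_j$. For $\ell>\chi_j$ we set $P_j(\ell)=P_j(\chi_j)$. We call $[r_j,d_j]$ the *window* of $j$, and $P_j(0)$ its *base budget*.

**Definition 2 (Scenario, level, basic scenario).** A *scenario* $p$ gives each job a real execution time $0<p_j\le P_j(\chi_j)$. Its *level* is the least $\ell$ such that $p_j\le P_j(\ell)$ for all $j$. It is *basic* if each $p_j$ is one of the budgets of $j$.

### B. On-line policies

**Definition 3 (Plan, policy).** A *plan* divides the future into finitely many intervals and assigns each of them to a released unfinished job or to idleness. Job $j$ completes when it has received $p_j$ units of time. A *policy* adopts a plan at time $0$, and a new plan at each completion, as a function of the completions observed so far and their instants.

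A plan is followed for as long as nothing completes, so it also specifies the reaction to a job running longer than hoped.

**Definition 4 (Correct policy, schedulability).** A policy is *correct* on a scenario of level $\ell$ if every job $j$ with $\chi_j\ge\ell$ completes by $d_j$. An instance is *schedulable* if some policy is correct on all scenarios.

*Remark 1.* In the *discrete-time* variant, execution times and the endpoints of the intervals of a plan are integers. Both lemmas below hold in both variants.

**Lemma 1 ([2]).** *An instance is schedulable iff some policy is correct on all basic scenarios.*

*Proof.* Let $\pi$ be correct on basic scenarios. Given $p$, round each $p_j$ up to the next budget of $j$. This does not change the level. Simulate $\pi$ on the rounded scenario, idling whenever $\pi$ runs a job that has really completed. Each rounded value is known by the time the simulation needs it, and no job completes later than under $\pi$. The other direction is immediate. ∎

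From now on, all scenarios are basic.

**Definition 5 (Known level, waived job).** Let $e_j(t)$ be the time received by $j$ up to $t$. The *known level* at $t$ is the least $\ell$ such that $e_j(t)\le P_j(\ell)$ for all finished jobs and $e_j(t)<P_j(\ell)$ for all unfinished jobs. A job is *waived* once the known level exceeds its criticality.

The known level never decreases and never exceeds the level of the scenario.

**Lemma 2.** *A policy is correct on all basic scenarios iff, in each of them, every job is finished or waived at its deadline.*

*Proof.* A waived job is not required to complete, so the condition is sufficient. Conversely, suppose that $j$ is unfinished at $d_j$ while the known level is $\ell\le\chi_j$. Change the execution time of every job $i$ unfinished at $d_j$ to $P_i(\ell)$. The run up to $d_j$ is unchanged. The new scenario is basic and has level at most $\ell$, and $j$ misses its deadline in it. ∎

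## III. NEXP-hardness

We reduce from a version of quantified satisfiability in which the existential player may also choose real numbers.

**Definition 6 (Mixed formula).** A *mixed formula* is a sentence
$$\Phi=Q_1z_1\cdots Q_nz_n\ \bigwedge_{q=1}^m\Big(\sum_{k\in S_q}l_k\ge b_q\Big).$$
Each quantifier is $\exists z_i\in[0,1]$, $\exists z_i\in\{0,1\}$ or $\forall z_i\in\{0,1\}$. The *literals* $l_1,\dots,l_N$, with $N=2n$, are the terms $z_i$ and $\bar z_i=1-z_i$. Each *row* $q$ consists of a set $S_q\subseteq\{1,\dots,N\}$ and an integer $1\le b_q\le|S_q|$.

We always include the redundant *pair rows* $z_i+\bar z_i\ge1$. As usual, $\Phi$ is true iff the existential player wins the game in which the variables are set in order. Mixed formulas without real variables include Quantified 3-SAT, which is PSPACE-complete [9].

Linear inequalities with integer coefficients in unary can be used in place of rows. First replace $-z$ by $\bar z-1$. Then replace a literal $l$ with coefficient $c>1$ by $c$ fresh real variables, quantified last. Each such variable $z'$ is made equal to $l$ by the rows $z'+\bar l\ge1$ and $\bar z'+l\ge1$. Inequalities that hold on the whole unit cube are deleted. Inequalities that fail on the whole cube will not occur.

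### A. Warm-up: a player who can write down real numbers

We first show that mixed formulas are NEXP-hard. The ingredients are classical. The doubling construction is used by Stockmeyer and Meyer [9] and, for real addition, by Fischer and Rabin [10]. Stacks are encoded in a Cantor set as in Siegelmann and Sontag [11].

**Lemma 3 (Doubling).** *Let a relation $R_0(x,x')$ on $[0,1]^s$ be defined by a mixed formula with free variables $x,x'$. Its $2^D$-fold composition is defined by a mixed formula $R_D$, computable in time polynomial in $D$ and in the size of $R_0$.*

*Proof.* Define $R_{i+1}(x,x')$ as
$$\exists v\in[0,1]^s\ \ \forall y\in\{0,1\}\ \ \exists u,u'\in[0,1]^s:\ C\wedge R_i(u,u'),$$
where $C$ consists of the coordinatewise inequalities
$$|u-x|\le y,\quad |u'-v|\le y,\quad |u-v|\le1-y,\quad |u'-x'|\le1-y.$$
For $y=0$, $C$ says $(u,u')=(x,v)$. For $y=1$, it says $(u,u')=(v,x')$. Hence $R_{i+1}$ is the composition of $R_i$ with itself. The constraints $C$ can be moved inside the quantifiers of $R_i$, and each step adds $O(s)$ variables and inequalities. ∎

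**Lemma 4.** *Deciding mixed formulas is NEXP-hard.*

*Proof.* Consider nondeterministic machines with states $0,\dots,f$ and two infinite binary stacks, initially all zeros. An instruction changes the state from $\sigma$ to $\sigma'$ and either pushes or pops a specified bit $a$ on one stack. A pop is enabled only if the top bit is $a$.

Given such a machine and $D$ in unary, it is NEXP-hard to decide whether some run of exactly $2^D$ steps leads from state $0$ to state $f$. Indeed, two stacks simulate a Turing tape with constant overhead. The first instructions can push the input, and $f$ can be given a loop that pushes zeros.

Encode a stack $a_1a_2\cdots$, top first, by $\sum_t 2a_t3^{-t}$. Encode a configuration by $x=(x_0,x_1,x_2)\in[0,1]^3$, where $x_0=\sigma/f$ and $x_1,x_2$ encode the stacks. An instruction on stack $i$ corresponds to the equations
$$fx_0=\sigma,\qquad fx_0'=\sigma',\qquad x'_{3-i}=x_{3-i},$$
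together with $3x_i'=x_i+2a$ for a push, or $3x_i=x_i'+2a$ for a pop.

Suppose that $x$ encodes a configuration. Then $x'\in[0,1]^3$ satisfies these equations iff the instruction is enabled and $x'$ encodes its result. For a pop, this holds because $x_i\le1/3$ when the top bit is $0$, and $x_i\ge2/3$ when it is $1$.

Introduce an existential Boolean $g_I$ for each instruction $I$, and require $\sum_Ig_I\ge1$. Replace each equation $E=0$ of $I$ by $|E|\le(f+3)(1-g_I)$, which is vacuous when $g_I=0$. This defines a one-step relation $R_0$. The required run exists iff
$$\exists x,x'\in[0,1]^3:\ x=(0,0,0)\ \wedge\ x_0'=1\ \wedge\ R_D(x,x').$$
By Lemma 3, this is a mixed formula of polynomial size. ∎

### B. Reduction for MC instances

We now turn a mixed formula $\Phi$ into an instance $I_\Phi$. We describe it informally first.

In the *choice phase*, every literal has a job, and the work done on that job records the value of the literal. For a real variable, the scheduler splits three units of time between two jobs. For a Boolean variable, it has just enough time to bring one of two jobs to its base budget. Nature could refuse to let that job complete. But a refusal raises the known level and waives a long job called a *wall*, and the scheduler then wins with the freed time. This is the device of [8].

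In the *audit phase*, nature goes through the literal jobs and decides, for each one, whether it must be finished or is waived. Earlier work on the jobs that must be finished now saves time, and these savings add up. Pairs of *marker* jobs remember which literals were audited.

In the *final block*, nature names a row by choosing a level. If the audited set is not the set of that row, the markers leave plenty of slack. Otherwise the remaining work fits exactly when the row is satisfied.

**Levels and constants.** Set
$$h=n+1,\qquad g=h+N,\qquad H=3N+1,\qquad G=6HN.$$
Above $g$ there are *guard levels* $\gamma_k=g+N+1-k$ for $1\le k\le N$, followed by *row levels* $\rho_q=g+N+q$ for $1\le q\le m$. Thus
$$g<\gamma_N<\dots<\gamma_1<\rho_1<\dots<\rho_m=L.$$
These levels have *capacities*
$$c(\gamma_k)=(N-k+1)G+2HN,\qquad c(\rho_q)=N\big((q+1)G+H\big)-3b_q .$$
Since $b_q\le N$ and $G>H+3$, the capacity is strictly increasing in the level.

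**Switches.** A *switch of level $i$ and scale $u$* is an interval of length $1+3u$. It consists of one unit of time, an *early slot* of length $2u$, and a *late slot* of length $u$, in this order. It comes with two jobs, a *probe* and a *blocker*, given in Figure 1.

Nature *passes* the switch if the probe takes $1$ unit, and *raises* it if the probe takes $1+2u$. Passing leaves the early slot available. Raising waives the blocker and leaves the late slot available.

**Time line.** The following intervals are laid out consecutively from time $0$.

1. *Choice blocks* $i=1,\dots,n$, which release the literal jobs $J(z_i)$ and $J(\bar z_i)$.
   - If $z_i$ is real, the block has length $3$. Both jobs are released at its start, with base budget $3$.
   - If $z_i$ is an existential Boolean, the block has length $1$. Both jobs are released at its start, with base budget $1$.
   - If $z_i$ is universal, the block is a switch of level $i$ and scale $1$. Job $J(\bar z_i)$ is released at its start, with base budget $2$. Job $J(z_i)$ is released at the start of the late slot, with base budget $1$.
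2. The *first wall*, of length $3N$, ending at time $t_1$.
3. *Audit blocks* $k=1,\dots,N$. Block $k$ is a switch of level $h+k$ and scale $H$, followed by a *spare slot* of length $3$.
4. The *second wall*, of length $2N(m+2)G$, ending at time $t_2$.
5. The *final block*, of length $c(L)$, ending at time $t_3$.

| Job | Window | Criticality | Budgets |
|---|---|---|---|
| probe of a switch of level $i$, scale $u$ | first unit and early slot | $i$ | $1$ below level $i$; $1+2u$ at level $i$ |
| blocker of that switch | late slot | $i-1$ | constant $u$ |
| literal job $J(l_k)$ | its release to the end of audit block $k$ | $h+k-1$ | base budget below $h$; $3$ from $h$ on |
| marker $A_k$ | start of audit block $k$ to $t_3$ | $L$ | $2H$ below $\gamma_k$; $G$ from $\gamma_k$ to $\gamma_1$; $(q+1)G+3+H[k\notin S_q]$ at $\rho_q$ |
| marker $B_k$ | start of the late slot of audit block $k$ to $t_3$ | $L$ | $H$ below $\gamma_k$; $G$ from $\gamma_k$ to $\gamma_1$; $(q+1)G+H[k\in S_q]$ at $\rho_q$ |
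| first wall job | first wall | $n$ | constant, the length of the wall |
| second wall job | second wall | $g$ | constant, the length of the wall |
| one filler for each $g<\ell<L$ | final block | $\ell$ | constant $c(\ell+1)-c(\ell)$ |

*Figure 1. The jobs of $I_\Phi$. A bracket $[\cdot]$ is $1$ if its condition holds and $0$ otherwise.*

All budgets are nondecreasing in the level, and no marker budget exceeds $(m+2)G$. For $\ell>g$, the fillers of criticality at least $\ell$ have total size $c(L)-c(\ell)$. They therefore leave exactly $c(\ell)$ units of the final block to the markers.

In any run, define the *credit* $w_k=w(l_k)$ of a literal to be $3$ if $J(l_k)$ is finished by $t_1$, and the time this job has received by $t_1$ otherwise. After $t_1$ the job needs at most $3-w_k$ more units.

**Lemma 5.** *If $\Phi$ is true, then $I_\Phi$ is schedulable. If moreover $\Phi$ has no real variable, then $I_\Phi$ is schedulable in discrete time.*

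*Proof.* Fix a winning strategy for the existential player. We describe a policy for basic scenarios, which suffices by Lemma 1.

In each switch, run the probe to completion, and run the blocker if nature passes. A raise waives the blocker, so both jobs are dealt with. Run each wall job in its window. The two exceptions to these rules are described below.

*Choice phase.* At a universal block, read a pass as $z_i=0$ and a raise as $z_i=1$. Give the available slot to the job of the true literal. At an existential block, take the value of $z_i$ from the winning strategy. If $z_i$ is Boolean, give the block to the job of the true literal. If it is real, give $3z_i$ units to $J(z_i)$ and $3\bar z_i$ units to $J(\bar z_i)$.

If every job that reaches its base budget completes, then $w_k=3l_k$ for all $k$.

Otherwise, as soon as a literal job reaches its base budget without completing, the known level is at least $h$. This waives the first wall job and all probes and blockers of the choice phase. Idle until the first wall, and use it to finish all literal jobs. Then $w_k=3$ for all $k$.

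In both cases,
$$\sum_{k\in S_q}w_k\ge3b_q\qquad\text{for every row }q. \tag{1}$$

*Audit phase.* If nature passes switch $k$, give the early slot to $A_k$. In the spare slot, reserve $3-w_k$ units for finishing $J(l_k)$ and give $w_k$ units to $B_k$. If nature raises switch $k$, then $J(l_k)$ is waived. Give the late slot to $B_k$ and the spare slot to $A_k$.

Suppose that a marker reaches its base budget without completing. The known level then exceeds $g$, and every job other than the markers and fillers is waived. Idle until the second wall and use it to finish all markers. The fillers fit in the final block, so the policy is correct on this scenario.

*Final block.* In the remaining case, let $S$ be the set of audit blocks whose switch was passed. The unfinished markers at $t_2$ are:

- $B_k$ for $k\in S$, which has received $w_k$ units;
- $A_k$ for $k\notin S$, which has received $3$ units.

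Run them first, and then the fillers by decreasing criticality. Let $\ell$ be the larger of $g+1$ and the level of the scenario. It suffices to show that the markers need at most $c(\ell)$ more units.

If $\ell=\gamma_k$, they need at most $(N-k+1)G+2H(k-1)\le c(\gamma_k)$. If $\ell=\rho_q$, they need at most
$$N\big((q+1)G+H\big)-H\,|S\triangle S_q|-\sum_{k\in S}w_k .$$
This is at most $c(\rho_q)$: by (1) if $S=S_q$, and because $H>3N\ge3b_q$ otherwise.

When $\Phi$ has no real variable, all durations used by the policy are integers. ∎

For the converse, fix a policy that is correct on all basic scenarios. Let $y$ be an assignment of the universal variables, let $S\subseteq\{1,\dots,N\}$, and let $g<\ell\le L$. The *obedient run* $(y,S,\ell)$ is the run in which nature behaves as follows.

- She raises the switch of a universal block $i$ iff $y_i=1$, and the switch of audit block $k$ iff $k\notin S$.
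- Each job with a constant budget takes that budget.
- A literal job completes on reaching its base budget if this happens by $t_1$. Otherwise it takes $3$ units.
- A marker completes on reaching its base budget if this happens by $t_2$. Otherwise it takes its budget at level $\ell$.

The values fixed at $t_1$ and $t_2$ exceed the time received until then. So these rules define a basic scenario, and its level is at most $\ell$. The run up to $t_1$, and hence the credits, depend only on $y$. The run up to $t_2$ depends only on $y$ and $S$.

The next three lemmas show that the policy has only the intended slots at its disposal, that it must record $S$ in the markers, and that its credits must satisfy every row. Call the following intervals *usable*: the existential choice blocks, the early slots of passed switches, the late slots of raised switches, and the spare slots.

**Lemma 6 (The policy has no other time).** *In an obedient run $(y,S,\ell)$:*

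*(a) before $t_2$, literal jobs and markers run only in usable intervals;*

*(b) for $k\in S$, job $J(l_k)$ completes by its deadline;*

*(c) the work remaining on the markers at $t_2$ is at most $c(\ell)$.*

*Proof.* At a time $t\le t_1$, the known level is at most the largest level of a raised switch that started before $t$, or $0$ if there is none. For $t_1<t\le t_2$, it is at most the larger of that number and $h$. We apply Lemma 2 repeatedly.

The probe of a raised switch is not waived at its deadline, so it fills its whole window.

Now consider a passed switch of level $i$. Until the end of its first unit, the run coincides with the obedient run in which this switch is raised instead. So the probe fills that unit. The known level stays below $i$ until the block ends, so the blocker fills the late slot. If this is audit block $k$, then $J(l_k)$ has criticality $i-1$ and is not waived at its deadline, which proves (b).

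The known level is at most $n$ at $t_1$ and at most $g$ at $t_2$. Hence the wall jobs fill their windows, and (a) follows.

Finally, all markers and all fillers of criticality at least $\ell$ must complete by $t_3$. This gives (c). ∎

**Lemma 7 (The markers record the audit).** *At time $t_2$ of an obedient run, $A_k$ is finished and $B_k$ is not if $k\in S$. The reverse holds if $k\notin S$.*

*Proof.* We first claim that, for each $k$, at least $N-k+1$ markers of blocks $k,\dots,N$ are finished at $t_2$. Otherwise at least $N-k+2$ of them are unfinished, and each has received less than $2H$. The state at $t_2$ does not depend on $\ell$, so we may take $\ell=\gamma_k$. The remaining work then exceeds
$$(N-k+2)(G-2H)\ge(N-k+1)G+6HN-2H(N+1)\ge c(\gamma_k),$$
contrary to Lemma 6(c).

We now use downward induction on $k$. Assume the lemma for all blocks after $k$. These blocks contain exactly $N-k$ finished markers, so by the claim at least one of $A_k,B_k$ is finished.

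The finished markers of the later blocks are released after switch $k$ ends. Their total size equals the total length of the usable early and late slots of those blocks. By Lemma 6(a), the time left for all other literal jobs and markers between the end of switch $k$ and $t_2$ is at most the total length of the spare slots, which is $3N<H$.

If $k\in S$, the usable slot of switch $k$ precedes the release of $B_k$. So $B_k$ receives less than $H$ and is unfinished, and $A_k$ must be finished. If $k\notin S$, then $A_k$ receives at most $H+3N<2H$ and is unfinished, and $B_k$ must be finished. ∎

**Lemma 8 (Nature can test every row).** *For every $y$ and every row $q$, the credits satisfy $\sum_{k\in S_q}w_k\ge3b_q$.*

*Proof.* Consider the obedient run $(y,S,\rho_q)$ with $S=S_q$. By Lemma 7, the finished markers consume an amount of time equal to the total length of the usable early and late slots of the audit phase. This leaves $3N$ usable units between $t_1$ and $t_2$.

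By Lemma 6(b), the jobs $J(l_k)$ with $k\in S$ consume $\sum_{k\in S}(3-w_k)$ of these units. So, by time $t_2$, the unfinished markers have together received at most
$$3(N-|S|)+\sum_{k\in S}w_k .$$
These markers are $B_k$ for $k\in S$ and $A_k$ for $k\notin S$. Their execution times add up to $N((q+1)G+H)+3(N-|S|)$. Lemma 6(c) therefore gives
$$N\big((q+1)G+H\big)-\sum_{k\in S}w_k\ \le\ c(\rho_q)=N\big((q+1)G+H\big)-3b_q .\qquad∎$$

**Lemma 9.** *If $I_\Phi$ is schedulable, in continuous or in discrete time, then $\Phi$ is true.*

*Proof.* Fix $y$. We prove the following by downward induction on $i$.

1. Up to $t_1$, the two jobs of $z_i$ receive all the usable time of choice block $i$ and no other time.
2. We have $w(z_i)+w(\bar z_i)=3$.
3. If $z_i$ is Boolean, then $w(z_i)\in\{0,3\}$. If it is universal, then $w(z_i)=3y_i$.

By induction, the usable time of later choice blocks is fully taken. So, up to $t_1$, the two jobs can run only in block $i$. Lemma 8, applied to the pair row, gives $w(z_i)+w(\bar z_i)\ge3$.

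If $z_i$ is real, the two credits are the amounts received. The block has length $3$, so the claims follow.

If $z_i$ is Boolean, the block has at most $2$ usable units. The credits can therefore add up to $3$ only if one of the two jobs finishes. There are three cases.

- In an existential block, the finished job takes the whole block.
- In a passed switch, only $J(\bar z_i)$ can use the early slot, and it needs all of it.
- In a raised switch, the late slot is too short for $J(\bar z_i)$, and $J(z_i)$ needs all of it.

In each case the other job has credit $0$. This completes the induction.

Now let the existential player choose $z_i=w(z_i)/3$. By item 1, this value is determined by the run up to the end of block $i$. That part of the run depends only on the universal variables preceding $z_i$, so the strategy is legal. By items 2 and 3, all values lie in their domains and $l_k=w_k/3$ for every literal. By Lemma 8, all rows hold. ∎

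**Theorem 1.** *MC-schedulability is NEXP-hard, and its discrete-time variant is PSPACE-hard. Both statements hold with all numbers written in unary.*

*Proof.* The instance $I_\Phi$ is computable in polynomial time, and all its numbers are polynomial in $n+m$. By Lemmas 5 and 9, it is schedulable iff $\Phi$ is true. The first statement follows from Lemma 4. For the second, take $\Phi$ to be a Quantified 3-SAT formula. ∎

The construction also shows, with no complexity assumption, that polynomially many bits do not suffice to write down preemption times.

**Corollary 1.** *For every $D\ge1$ there is a schedulable instance, of size polynomial in $D$, with the following property. Every correct policy, in some scenario, switches the processor at an instant that is irrational or whose reduced denominator is divisible by $3^{2^D-1}$.*

*Proof.* Apply Lemma 3 to the relation $3x'=x$ on $[0,1]$, and let $\Phi$ be $\exists z_1\exists x\,(x=1\wedge R_D(x,z_1))$. This formula is true, and the only winning first move is $z_1=3^{-2^D}$. By the proof of Lemma 9, in an obedient run $J(z_1)$ receives exactly $3^{1-2^D}$ units in the first block.

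This amount is a signed sum of switching instants. The rationals whose reduced denominator is not divisible by $3^{2^D-1}$ are closed under signed sums, so some switching instant is not among them. ∎

## IV. Matching algorithms

The NEXP upper bound is the exponential-size counterpart of the NP membership for a fixed number of levels [2], [5]. We prove it from scratch, without restricting preemption times.

### A. Positions and moves

Call $0$, the release dates and the deadlines *dates*, and let $t_{\max}$ be the last date. In a basic scenario, the policy learns something only when a job reaches a budget. This allows us to group its decisions into polynomially many moves.

**Definition 7 (Position, lost position).** A *position* $(t,e,F)$ consists of a time $t$, the vector $e$ of amounts received by the jobs, and the set $F$ of finished jobs. The initial position is $(0,\mathbf 0,\emptyset)$. A position determines its known level by Definition 5. It is *lost* if $t=d_j$ for some job $j\notin F$ that is not waived.

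**Definition 8 (Move, answer).** For $j\notin F$, let $\nu_j$ be the least budget of $j$ that exceeds $e_j$. A *move* from $(t,e,F)$ is a pair $(t',e')$ such that:

1. $t<t'\le t_{\max}$, and no date lies strictly between $t$ and $t'$;
2. $e'\ge e$ and $\sum_j(e'_j-e_j)\le t'-t$;
3. $e'_j=e_j$ whenever $j\in F$ or $r_j>t$;
4. $e'_j\le\nu_j$ for all $j\notin F$, with equality for at most one job, called the *tested* job;
5. there is a tested job, or $t'$ is a date.

Nature then *answers* whether the tested job, if any, joins $F$. It must join if it has reached its largest budget. The scheduler wins if it reaches $t_{\max}$ and no position of the play is lost.

Each move reaches a new date or a new budget of some job. A play therefore has at most $M=|\mathcal J|(L+3)$ moves, which is polynomial in the size of the input.

**Lemma 10.** *An instance is schedulable iff the scheduler has a winning strategy. It is schedulable in discrete time iff the scheduler has a winning strategy using only integer moves.*

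*Proof.* Take a correct policy. At each position, the answers so far determine the completions so far, and hence the current plan. Follow that plan until the next instant that is a date or at which the running job reaches a budget. This defines a legal move, because only one job runs at a time. Every resulting play is the run of the policy on some basic scenario. By Lemma 2, none of its positions is lost.

Conversely, take a winning strategy. Execute a move by idling first, and then running each job $j$ for $e'_j-e_j$ units. Run the tested job last, so that it stops at $t'$. In a basic scenario, no job completes strictly between $t$ and $t'$, and nature's answer is observed at $t'$. This defines a policy, whose plan at any moment consists of the moves made if no further job completes. Every deadline occurs at a position, and no position is lost. By Lemmas 2 and 1, the instance is schedulable.

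Both translations preserve integrality. ∎

### B. The algorithms

In continuous time, we guess a whole strategy at once. Consider the binary tree of nature's answers, of depth $M$. At each node, introduce real variables for $t$ and $e$, and Boolean variables for $F$ and for whether the node is reached. The two children of a node share the same move.

The legality of a move, the permitted answers, the known level, and the condition that a position is not lost are all expressed by polynomial-size Boolean combinations of these Boolean variables and linear inequalities. So the existence of a winning strategy is expressed by an existential formula of linear real arithmetic, of size $2^M$ times a polynomial.

Such a formula can be decided in nondeterministic time polynomial in its size. Guess the truth values of its atoms, check that they make the formula true, and solve the resulting system of strict and non-strict linear inequalities by linear programming [12].

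In discrete time, Algorithm 1 evaluates the game depth-first.

**Algorithm 1.** Discrete-time schedulability in polynomial space.

```
Win(t, e, F):
    if (t, e, F) is lost: return false
    if t = t_max: return true
    for each integer move (t', e'):
        if Win(t', e', F') for every F' that nature may answer:
            return true
    return false
```

The recursion has depth at most $M$. Each call stores $O(|\mathcal J|)$ integers bounded by $t_{\max}$, so the space used is polynomial even when the input is written in binary. Together with Lemma 10, this proves the upper bounds.

**Theorem 2.** *MC-schedulability is in NEXP, and its discrete-time variant is in PSPACE.*

## V. Conclusion

By Theorems 1 and 2, MC-schedulability is NEXP-complete in continuous time and PSPACE-complete in discrete time. The lower bounds rest on two features of the model. First, a job that completes can no longer grow at higher levels, so the set of finished jobs serves as a memory. Second, an overrun waives other jobs, which lets us oblige nature to respect the scheduler's choices. With these features, nature can test arbitrary linear inequalities on the amounts of time given to jobs.

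The gap between the two variants comes from precision. An instance with small integer data can force preemption times with exponentially many bits. Hence no time grid with polynomially many bits captures all schedulable instances.

Our reduction uses distinct release dates and leaves the scheduler no slack. It does not determine the complexity when all jobs are released together, nor that of approximating the least sufficient processor speed within a constant factor. We leave both questions open.
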